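# Which closed surfaces embed minimally in $\mathbb S^2\times\mathbb S^1$: a proof by the continuity method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manzano, Plehnert and Torralbo proved that, for every $r>0$, a closed surface embeds minimally in $\mathbb S^2\times\mathbb S^1(r)$ if and only if its Euler characteristic is even. The existence part depends on the degree-theoretic construction of helicoids with handles by Hoffman, Traizet and White. We give a short proof of the whole theorem that does not use this construction. By taking covers, the orientable case reduces to genus two. We obtain genus two by untwisting a Schwarz reflection surface with the inverse function theorem.

## 1. Introduction

Let $\mathbb S^2\subset\mathbb R^3$ be the unit sphere and $\mathbb S^1(r)=\mathbb R/2\pi r\mathbb Z$.

**Theorem** ([MPT]). *Let $r>0$. A closed connected surface can be minimally embedded in $\mathbb S^2\times\mathbb S^1(r)$ if and only if its Euler characteristic is even. Thus the only exceptions are the non-orientable surfaces of odd genus.*

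### Previous results

The known proof has three parts.

1. Odd Euler characteristic is excluded in [MPT, Theorem 1]. This obstruction is in fact topological, and goes back to Bredon and Wood [BW].
2. Rosenberg [R] constructed surfaces by Schwarz reflection. As observed in [MPT], they realize the even non-orientable genera and the odd orientable genera.
3. The positive even orientable genera, for arbitrary $r$, come from the periodic helicoids with handles of Hoffman, Traizet and White [HTW, Theorem 2].

Part 3 is by far the hardest. It counts minimal surfaces modulo 2, which requires degree theory, a perturbation to bumpy metrics, and an analysis of the surfaces spanning roundings of a singular boundary curve. I know of no other proof of part 3. The conjugate Plateau examples in [MPT] need $r$ small, and that method does not give genus two [CMT, Remark 5.12].

### What is new

The new contribution is a direct proof of the following statement, which replaces part 3.

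**Proposition.** *For every $r>0$, the manifold $\mathbb S^2\times\mathbb S^1(r)$ contains a closed embedded orientable minimal surface of genus two that contains a circle $\{x\}\times\mathbb S^1(r)$.*

One of Rosenberg's surfaces has genus two in a twisted quotient of $\mathbb S^2\times\mathbb R$, and we deform the twist away. We treat the twist as an unknown, and use as parameter the position of one point of the surface, its *centre*. A nodal domain argument shows that the resulting linearized problem is always invertible. No degree theory, generic metrics, rounding or min-max is needed, and all the surfaces in the deformation are smooth and closed. We do not reprove the other results of [HTW], which go far beyond the Theorem.

Sections 2 and 3 prove parts 1 and 2 by known ideas, so that the paper is self-contained. In Section 4, the symmetry group and the decomposition into two discs are those of [HW, HTW]. The twist angle of periodic genus-one helicoids in $\mathbb R^3$ was varied in [WHW] by means of Weierstrass data. The nodal argument follows the method of Courant and Cheng [C]; for functions odd under an involution, compare [HHOO].

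### Standard tools

Besides Schwarz reflection and basic elliptic theory, we use two general theorems.

**Plateau problem** [MY]. *A piecewise smooth Jordan curve in the boundary of a compact, convex, piecewise smooth Riemannian 3-ball bounds a disc of least area in the ball. This disc is embedded. Either it lies in the boundary of the ball, or it meets that boundary only along the curve.*

**Compactness** ([W, Theorem 1.1], extending [CS]). *Let $g_k\to g$ be smoothly converging metrics on a 3-manifold. Let $\Sigma_k$ be properly embedded $g_k$-minimal surfaces of uniformly bounded area and genus. Then a subsequence converges to a smooth properly embedded $g$-minimal surface. On each component of the limit, either the convergence is smooth with multiplicity one, or the multiplicity exceeds one. In the second case the component is stable if it is two-sided.*

On a minimal surface with unit normal $N$, put
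$$L=\Delta+|\mathrm{II}|^2+\mathrm{Ric}(N,N),\qquad Q(f)=\int |\nabla f|^2-\big(|\mathrm{II}|^2+\mathrm{Ric}(N,N)\big)f^2 .$$
A *Jacobi field* is a solution of $Lu=0$. The normal component of a Killing field is a Jacobi field. A nonzero Jacobi field on a connected surface cannot vanish on an open set. At each of its zeros, its leading Taylor term in normal coordinates is a nonzero homogeneous harmonic polynomial (see [C]).

Let $u$ be a Jacobi field on a compact polygon $D$ with outer conormal $\eta$. Its *nodal domains* are the components of $\{u\ne0\}$ in the interior of $D$. If $U$ is a union of nodal domains, then $v=u\mathbf 1_U$ is Lipschitz, and Green's formula gives
$$Q_D(v)=\int_{\partial D}v\,\partial_\eta u. \tag{1}$$

## 2. The obstruction

Let $\Sigma\subset\mathbb S^2\times\mathbb S^1$ be any closed smooth embedded surface. Cut along a slice $\mathbb S^2\times\{t\}$ that meets $\Sigma$ transversally, in $k\geq 0$ circles. This gives a properly embedded surface $F\subset\mathbb S^2\times[0,1]$ with $2k$ boundary circles and $\chi(F)=\chi(\Sigma)$.

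Since $\mathbb S^2\times[0,1]$ is simply connected, $F$ is two-sided and hence orientable. Therefore $\chi(\Sigma)=\chi(F)\equiv 2k\equiv0 \pmod 2$.

## 3. Rosenberg's surfaces

Fix $h>0$ and an integer $d\ge2$. Take a spherical triangle $pqq'$ with angle $\pi/d$ at $p$ and right angles at $q$ and $q'$. Let $\Omega\subset\mathbb S^2\times\mathbb R$ be its product with $[0,h]$.

Call the top face of $\Omega$ and the two walls through $p$ *positive*. Call the bottom face and the wall over $qq'$ *negative*. The edges between positive and negative faces form the geodesic pentagon $\Gamma$ with vertices
$$(p,0),\ (q,0),\ (q,h),\ (q',h),\ (q',0).$$
Let $P\subset\Omega$ be a least-area disc bounded by $\Gamma$. It is embedded and stable, and its interior lies in the interior of $\Omega$.

The reflections in the faces of $\Omega$ generate a group that acts simply transitively on a tiling of $\mathbb S^2\times\mathbb R$ by prisms. The half-turn about an edge of $\Gamma$ is the product of the reflections in the two adjacent faces. Any two faces are joined by a chain of such adjacent pairs. So the five half-turns generate the whole orientation-preserving subgroup $W^+$. Put
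$$\widetilde\Sigma=\bigcup_{w\in W^+}wP .$$

The copies of $P$ lie in distinct prisms. The stabilizer in $W^+$ of a point of $\Gamma$ is generated by the half-turns about the edges of $\Gamma$ through that point, so the copies meeting there form an embedded disc. By Schwarz reflection, as in [L], this disc is smooth and minimal. Indeed, the vertices are removable singularities of a finite-energy conformal harmonic parametrization, and injectivity excludes branch points in dimension three.

Thus $\widetilde\Sigma$ is a connected, properly embedded minimal surface. It is two-sided because $\mathbb S^2\times\mathbb R$ is simply connected. Each of the five half-turns reverses its normal.

Let $\tau(x,t)=(x,t+2h)$. This is the product of the reflections in the top and bottom faces. The chain consisting of the top, the wall over $qq'$, the wall over $pq$ and the bottom writes $\tau$ as a product of three of the half-turns. So $\tau$ reverses the normal, and $\widetilde\Sigma/\langle\tau\rangle$ is a **non-orientable** closed embedded minimal surface in $\mathbb S^2\times\mathbb S^1(h/\pi)$.

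The slab $\mathbb S^2\times[-h,h]$ contains $4d$ copies of $P$. Each has four right angles and one angle $\pi/d$, hence total curvature $\pi/d-\pi$. By Gauss–Bonnet,
$$\chi\big(\widetilde\Sigma/\langle\tau\rangle\big)=2-2d. \tag{2}$$

## 4. Proof of the Proposition

### 4.1. The twisted quotient

Take $h=\pi r$, $d=2$ and $(p,q,q')=(e_2,e_1,e_3)$. Use the coordinates
$$x=(\sin\varphi\cos\theta,\ \sin\varphi\sin\theta,\ \cos\varphi),$$
and call $\{\pm e_3\}\times\mathbb R$ the *axes*. Define the commuting involutions
$$\begin{aligned}
\alpha(x,t)&=(-x_1,-x_2,x_3,t), &\quad \beta(x,t)&=(-x_1,x_2,x_3,-t),\\
\rho(x,t)&=(x_1,-x_2,x_3,-t), &\quad \sigma(x,t)&=(x_1,-x_2,-x_3,t).
\end{aligned}$$
Then $\rho=\alpha\beta$, and $\rho$ sends $(\theta,t)$ to $(-\theta,-t)$. Let $T=\alpha\tau$. The half-turns about the five edges of $\Gamma$ are $\sigma\rho$, $\sigma$, $T\beta$, $\alpha$ and $\beta$. Put
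$$M=(\mathbb S^2\times\mathbb R)/\langle T\rangle,\qquad \Sigma_0=\widetilde\Sigma/\langle T\rangle,\qquad G=\{1,\alpha,\beta,\rho\}.$$
Both $G$ and $\sigma$ act on $M$ and preserve $\Sigma_0$. The screw motion $T$ preserves the normal of $\widetilde\Sigma$, so $\Sigma_0$ is orientable. The count that gave (2) shows that $\Sigma_0$ has genus two.

Let $g_0$ be the product metric and $\Psi_s(\varphi,\theta,t)=(\varphi,\theta+st,t)$. The metrics
$$g_s=\Psi_s^*g_0=d\varphi^2+\sin^2\varphi\,(d\theta+s\,dt)^2+dt^2$$
descend to $M$. They are $G$-invariant and have $\partial_\theta$ and $\partial_t$ as Killing fields.

Put $s_*=\pi/(2h)$. For $s=\pm s_*$ we have $\Psi_sT\Psi_s^{-1}=\tau$. Hence
$$(M,g_{\pm s_*})\ \text{ is isometric to }\ \mathbb S^2\times\mathbb S^1(r), \tag{3}$$
and the axes correspond to $\{\pm e_3\}\times\mathbb S^1(r)$.

### 4.2. The octagon and its centre

The four pentagons $P,\sigma P,\rho P,\sigma\rho P$ around $(e_1,0)$ form an octagon $S_0\subset\{x_1\ge0\}$, and $\Sigma_0=S_0\cup\alpha S_0$. We regard $S_0$ as an abstract closed disc with corners. Four of its edges are *vertical* and lie on the axes. They alternate with four *horizontal* edges, which are the pole-to-pole meridians
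$$(\theta,t)=(\pm\tfrac\pi2,0)\ \text{ (middle)},\qquad (0,h)\ \text{ (top)},\qquad (0,-h)\ \text{ (bottom)}. \tag{4}$$
In $M$, the vertical edges make up the fixed set of $\alpha$, and the horizontal edges make up the fixed set of $\beta$. The open meridian $\gamma=\{\theta=0,\ t=0\}$ is fixed by $\rho$. It runs along edges of prisms and meets $\Sigma_0$ only at $(e_1,0)$.

Call a surface $\Sigma\subset M$ *admissible* if it is obtained from $\Sigma_0$ by a smooth isotopy through $G$-equivariant embeddings. We do not require invariance under $\sigma$.

Equivariant embeddings preserve the stabilizers of points. So such an isotopy fixes the vertices of $S_0$, maps each edge onto itself, and slides $(e_1,0)$ along $\gamma$. An admissible $\Sigma$ therefore has the following properties.

* We have $\Sigma=S\cup\alpha S$, where $S$ is a $\rho$-invariant octagon with the same edges as $S_0$. The interior of $S$ misses the axes. Both $\alpha$ and $\beta$ reverse the normal of $\Sigma$.
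* $\Sigma$ meets $\gamma$ in a single point $c$, its *centre*, which is interior to $S$. Since $\rho$ acts as $-1$ on $T_c\Sigma$, the geodesic $\gamma$ is normal to $\Sigma$ for every $g_s$.
* On the disc $S$, the coordinates $\theta$ and $t$ have smooth $\rho$-odd branches that vanish at $c$. (The branch of $\theta$ is smooth up to the vertical edges because $x_1+ix_2$ vanishes there to exactly first order.) By continuity along the isotopy, these branches take the values (4) on the horizontal edges, and $|t|\le h$ on $\partial S$.

### 4.3. A stability condition

Let $\Sigma$ be admissible and $g_s$-minimal, and put
$$\mathcal O=\{f\in H^1(\Sigma):\ f\circ\alpha=-f,\ \ f\circ\beta=f\}.$$
Restriction identifies $\mathcal O$ with the space of $\rho$-odd $H^1$ functions on $S$ that vanish on the vertical edges. Indeed, the $\alpha$-odd extension of such a function also matches across the horizontal edges, because $\alpha=\rho$ there.

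Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $-L$ on $\mathcal O$. They depend continuously on $(s,\Sigma)$ in the $C^2$ topology.

Both $\partial_t$ and $\partial_\theta$ are preserved by $\alpha$ and reversed by $\beta$. So the Jacobi fields
$$\nu=\langle\partial_t,N\rangle,\qquad j=\langle\partial_\theta,N\rangle$$
belong to $\mathcal O$. They are linearly independent, since a closed surface of genus two carries no nonzero Killing field. Thus
$$0\ \text{ is an eigenvalue on }\mathcal O\text{ of multiplicity at least two.} \tag{5}$$

Define
$$\mathcal C=\{(s,\Sigma):\ |s|\le s_*,\ \ \Sigma\text{ admissible and }g_s\text{-minimal},\ \ \mu_1\ge0\}.$$
We will maximize the coordinate $\varphi(c)$ of the centre over $\mathcal C$, and show that the maximum has $|s|=s_*$.

**Lemma 1.** $(0,\Sigma_0)\in\mathcal C$.

*Proof.* The disc $P$ separates $\Omega$. Let $N$ point towards the side containing the positive faces. Along an edge of $\Gamma$, let $n^+$ and $n^-$ be the outer unit normals of the adjacent positive and negative faces. They are orthogonal. Since $P\subset\Omega$, its outer conormal is $an^++bn^-$ with $a,b\ge0$, and then $N=bn^+-an^-$.

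Both $\partial_t$ and $\partial_\theta$ have nonnegative outward component on the positive faces, and nonpositive outward component on the negative faces. Hence $\nu\ge 0$ and $j\ge0$ on $\Gamma$. Moreover $\nu=1$ at $(e_2,0)$ and $j=1$ at $(e_1,h)$.

Let $k$ be $\nu$ or $j$. The function $\min(k,0)$ vanishes on $\Gamma$, and $Q_P(\min(k,0))=0$ by (1). Since $P$ is stable, this function is a Jacobi field. It vanishes near a vertex, hence everywhere. So $\nu\geq 0$ and $j\ge0$ on $P$.

Now let $f\in\mathcal O$ be an eigenfunction for $\mu_1$. Since $\sigma$ commutes with $G$, we may take $f$ to be even or odd under $\sigma$. The field $\nu$ is $\sigma$-odd and $j$ is $\sigma$-even. So one of them, $k$, has the same parity as $f$ under all five half-turns.

On $P$, the functions $f$ and $k$ are then eigenfunctions of the same mixed Dirichlet–Neumann problem, with eigenvalues $\mu_1$ and $0$. A nonnegative eigenfunction belongs to the lowest eigenvalue. Hence $\mu_1\ge0$. ∎

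### 4.4. Compactness

**Lemma 2.** *Every sequence in $\mathcal C$ has a subsequence that converges smoothly to an element of $\mathcal C$.*

*Proof.* We first bound the area. Consider the vector field $V=\theta\,\partial_\theta+t\,\partial_t$ along $S$. Since $\partial_\theta$ and $\partial_t$ are Killing fields,
$$\operatorname{div}_S V=d\theta(\partial_\theta-jN)+dt(\partial_t-\nu N)=1+d\varphi(N)^2\ \ge\ 1 .$$
The second equality uses $1=|N|^2=d\varphi(N)^2+j\,d\theta(N)+\nu\,dt(N)$.

The field $V$ is tangent to the vertical edges. On the four horizontal edges, each of length $\pi$, we have $|V|\le h+\pi/2$ by (4) and $|s|\le s_*$. Since $S$ is minimal,
$$\operatorname{area}(\Sigma)=2\operatorname{area}(S)\le2\int_{\partial S}\langle V,\eta\rangle\le 8\pi\,(h+\pi/2).$$

Now let $(s_k,\Sigma_k)\in\mathcal C$. By the compactness theorem, we may assume that $s_k\to s$ and that $\Sigma_k$ converges to a closed embedded $g_s$-minimal surface $\Sigma$. By the monotonicity formula, the convergence also holds in Hausdorff distance. So $\Sigma$ is connected, is $G$-invariant, and contains the axes.

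The metric $g_s$ is locally the product metric. Hence $\mathrm{Ric}\ge0$, and $\mathrm{Ric}(N,N)=1$ along the axes. Thus $Q(1)<0$. If $\Sigma$ is two-sided, it is therefore unstable, and the convergence is smooth with multiplicity one. If $\Sigma$ were one-sided, the same argument would apply in the double cover of a tubular neighbourhood in which $\Sigma$ becomes two-sided, with the same conclusion.

For large $k$, the surface $\Sigma_k$ is thus the graph of a small equivariant normal field over $\Sigma$. Scaling this field to zero shows that $\Sigma$ is admissible. The inequality $\mu_1\ge0$ passes to the limit. ∎

### 4.5. Jacobi fields that vanish at the centre

**Lemma 3.** *Let $(s,\Sigma)\in\mathcal C$, and let $u$ be a Jacobi field on $S$ with $u(c)=0$ and $du(c)=0$. Suppose that either*

*(i) $u$ is the restriction of a Jacobi field in $\mathcal O$, or*

*(ii) $u$ is $\rho$-even, $u\ge0$ on $\partial S$, and $u=0$ on the vertical edges.*

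*Then $u\equiv0$.*

*Proof.* Suppose not. The leading term of $u$ at $c$ is a harmonic polynomial of degree $m\ge2$. So there are $2m$ short, equally spaced geodesic rays from $c$ on which $u$ is alternately positive and negative. The map $\rho$ sends each ray to the opposite one. We use the following observation.

> $(*)$ If $U$ is a nodal domain with $\rho U\ne U$, and $u\,\partial_\eta u=0$ on $\overline U\cap\partial S$, then $U$ and $\rho U$ are the only nodal domains.

To prove it, put $v=u\mathbf 1_U$ and $w=v-v\circ\rho$. Then $w$ defines a nonzero element of $\mathcal O$, and $Q(w)=0$ by (1). Since $\mu_1\ge0$, the function $w$ is a Jacobi field. It therefore cannot vanish on a third nodal domain.

*Case (i).* By symmetry, $u=0$ on the vertical edges and $\partial_\eta u=0$ on the horizontal edges. Also $\rho$ changes the sign of $u$. By $(*)$, there is exactly one positive and one negative nodal domain. Joining two negative rays inside the negative domain gives a Jordan curve through $c$ in $\{u<0\}\cup\{c\}$. This curve has positive rays on both sides, which contradicts the connectedness of the positive domain.

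*Case (ii).* Now $u$ has the same sign on $U$ and $\rho U$, but it takes both signs near $c$. So $(*)$ shows that *every nodal domain on whose boundary $u$ vanishes is $\rho$-invariant*.

This applies to every negative nodal domain, because $u\ge0$ on $\partial S$. Hence a negative ray and its opposite lie in the same nodal domain. Joining them gives a Jordan curve $J\subset\{u<0\}\cup\{c\}$ in the interior of $S$, which near $c$ consists of these two rays.

A positive ray and its opposite lie on different sides of $J$. Let $U$ be the nodal domain containing the inner one. It is enclosed by $J$, so $u$ vanishes on $\partial U$. But $U$ does not contain the opposite ray, so it is not $\rho$-invariant. This is a contradiction. ∎

### 4.6. Moving the centre

**Lemma 4.** *If $(s,\Sigma)\in\mathcal C$ and $|s|<s_*$, then some element of $\mathcal C$ has a larger value of $\varphi(c)$.*

*Proof.* **Step 1: the condition $\mu_1\geq0$ persists.** A Jacobi field in $\mathcal O$ is $\rho$-odd, so it vanishes at $c$. By Lemma 3(i), it is determined by its differential at $c$. The eigenvalue $0$ therefore has multiplicity at most two, and $\mu_3>0$.

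Every nearby admissible minimal pair $(s',\Sigma')$ still has $\mu_3>0$. By (5), it has $\mu_1=\mu_2=0$. So it belongs to $\mathcal C$.

**Step 2: the inverse function theorem.** Choose $N$ so that $N(c)=\partial_\varphi$. Let $X^k$ be the space of $C^{k,1/2}$ functions on $\Sigma$ that are odd under both $\alpha$ and $\beta$. Such functions are $\rho$-even and vanish on $\partial S$.

For small $f\in X^2$, the $g_s$-normal graph $\Sigma_f=\exp(fN)$ is equivariantly isotopic to $\Sigma$. Since $\gamma$ is the normal geodesic at $c$, the centre of $\Sigma_f$ has coordinate $\varphi(c)+f(c)$.

Let $H(f,a)\in X^0$ be the mean curvature of $\Sigma_f$ in the metric $g_{s+a}$. Near the origin, consider the smooth map
$$F:X^2\times\mathbb R\to X^0\times\mathbb R,\qquad F(f,a)=\big(H(f,a),\,f(c)\big).$$
On $\mathbb S^2\times\mathbb R$, the map $\Psi_a$ is an isometry from $g_{s+a}$ to $g_s$, and its velocity at $a=0$ is $t\,\partial_\theta$. Varying the metric is therefore equivalent to moving $S$ with normal speed $tj$. With the appropriate sign convention for $H$, we get
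$$DH_{(0,0)}(f,a)=L(f+a\,tj)\quad\text{on }S .$$
The operator $L:X^2\to X^0$ is elliptic and self-adjoint, and $DF_{(0,0)}$ is a finite-rank perturbation of $L\oplus0$. So $DF_{(0,0)}$ is Fredholm of index zero. We claim that it is injective.

First, *$j$ does not vanish on the open top edge.* The function $t$ is harmonic on $S$ and attains its maximum $h$ along this edge. By Hopf's lemma, $\partial_\eta t>0$ there. If $j$ vanished at such a point, the tangent plane would be spanned by $\partial_\varphi$ and $\partial_\theta$, which would give $\partial_\eta t=0$.

Now let $(f,a)$ be in the kernel, and put $u=f+a\,tj$. This is a Jacobi field on $S$. It is $\rho$-even, because $t$ and $j$ are both $\rho$-odd. We have $u(c)=f(c)=0$, and $du(c)=0$ by evenness. On $\partial S$ we have $u=a\,tj$, so:

* $u=0$ on the vertical edges, where $j=0$;
* $u=0$ on the middle edges, where $t=0$;
* $u$ does not change sign on the top edge, and by evenness it takes the same values on the bottom edge.

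Thus Lemma 3(ii) applies to $u$ or to $-u$, and $u\equiv0$. Evaluating on the top edge gives $a=0$. Then $f=0$ on $S$, and hence on $\Sigma$. This proves the claim.

So $F$ is a local diffeomorphism. For small $\varepsilon>0$, the equation $F(f,a)=(0,\varepsilon)$ has a small solution, and $f$ is smooth by elliptic regularity. By Step 1, the pair $(s+a,\Sigma_f)$ belongs to $\mathcal C$. Its centre has coordinate $\varphi(c)+\varepsilon$. ∎

### 4.7. Conclusion

The centre is a transverse intersection of $\Sigma$ with $\gamma$, so it depends continuously on $\Sigma$. By Lemmas 1 and 2, the function $\varphi(c)$ attains a maximum on $\mathcal C$, at some pair $(s,\Sigma)$. By Lemma 4, $|s|=s_*$.

By (3), $\Sigma$ is then a closed embedded minimal surface in $\mathbb S^2\times\mathbb S^1(r)$. Being admissible, it is orientable, has genus two, and contains $\{e_3\}\times\mathbb S^1(r)$. This proves the Proposition. ∎

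## 5. Proof of the Theorem

Section 2 shows that the Euler characteristic must be even. For the converse, fix $r>0$.

**Orientable surfaces.** A slice $\mathbb S^2\times\{0\}$ and the product of a great circle with $\mathbb S^1(r)$ are totally geodesic. They have genus $0$ and $1$.

For $g\ge2$, put $n=g-1$ and take the surface of the Proposition in $\mathbb S^2\times\mathbb S^1(r/n)$. Its preimage under the $n$-fold Riemannian covering
$$\mathbb S^2\times\mathbb S^1(r)\to\mathbb S^2\times\mathbb S^1(r/n)$$
is embedded, minimal and orientable. The preimage is connected, because the original surface contains a circle that generates the ambient fundamental group. Its Euler characteristic is $-2n$, so its genus is $g$.

**Non-orientable surfaces.** Section 3 with $h=\pi r$ gives every Euler characteristic $2-2d$ with $d\ge2$, by (2).

It remains to find a Klein bottle. In each slice $\mathbb S^2\times\{t\}$, take the great circle through $\pm e_3$ with longitude $\theta\equiv t/(2r)\pmod\pi$. These circles sweep out a smooth embedded helicoid [R]. It is minimal, because the half-turn about each of the circles preserves it and reverses its normal. After one period the circle returns to itself by a reflection, so the surface is a Klein bottle. ∎
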